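\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\fc}{\mathfrak c}
\newcommand{\fh}{\mathfrak h}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\rest}{{\upharpoonright}}
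\newcommand{\cat}{{}^\frown}
\newcommand{\RPC}{\mathrm{RPC}}

\title[Completely separable MAD families on arbitrary sets]{Completely separable MAD families on arbitrary sets\\ and strong completeness for $\beta\omega$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that if every nowhere dense subset of $\omega^*$ is a $\fc$-set, as Hechler conjectured, then every infinite set carries a completely separable MAD family of countable sets. In particular such families exist on all sets under CH, under Martin's axiom, and whenever $\fc<\aleph_\omega$. No square principle and no assumption on singular cardinals is needed. We also prove in ZFC that $\mathrm{S4}$ and $\mathrm{S4.1.2}$ are strongly complete with respect to $\omega^*$ and $\beta\omega$, respectively, in languages with up to $\fc$ variables, and that this bound is sharp.
\end{abstract}
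\maketitle

\section{Introduction}

A MAD family is \emph{completely separable} if every set which is not almost covered by finitely many of its members almost contains one of them. In 1972 Erd\H{o}s and Shelah \cite{ES} asked whether ZFC provides such a family on $\omega$. L\'avi\v{c}ka and Verner \cite{LV} used one to show that $\mathrm{S4.1.2}$ and $\mathrm{S4}$ are the modal logics of $\beta\omega$ and $\omega^*$. Bezhanishvili and Harding \cite{BH} had derived this from $\mathfrak a=\fc$, and Dow \cite{Dow} has since proved it in ZFC.

The existence problem makes sense for families of countable subsets of any infinite set; in this setting the families are also called \emph{saturated}. Baumgartner showed that CH gives one on each $\aleph_n$ (see \cite[\S11]{SS}). Hajnal, Juh\'asz and Soukup \cite{HJS} obtained them on all sets after adding $\omega_1$ dominating reals, and raised the question whether they always exist. Goldstern, Judah and Shelah \cite{GJS} constructed them on all sets from $V=K$. D.~and L.~Soukup \cite{SS} constructed one on $\kappa$ from CH and a high Davies-tree for $\kappa$; such trees consistently fail to exist above $\aleph_\omega$. So passing $\aleph_\omega$ has required either a special forcing extension or square-like principles. As far as we know, even GCH was not known to suffice.

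Our main result is that uncountable sets present no obstacle of their own. All that is needed is Hechler's conjecture \cite{He} about $\omega^*$.

\begin{thmA}
The following are equivalent.
\begin{enumerate}
\item[(i)] Every nowhere dense subset of $\omega^*$ is a $\fc$-set.
\item[(ii)] For every infinite set $\Omega$, every dense open family in $[\Omega]^\omega$ contains a completely separable MAD family.
\item[(iii)] For every infinite cardinal $\kappa$, every nowhere dense subset of $\beta\kappa\setminus\kappa$ is a $\fc$-set.
\end{enumerate}
\end{thmA}

Statement (i) is known to hold if $\fc<\aleph_\omega$ \cite{Sh}, and if $\mathfrak d\le\mathfrak a$ or $\mathfrak b=\mathfrak d$ (see \cite{Si}). Under any of these assumptions the question of Hajnal, Juh\'asz and Soukup therefore has a positive answer. We do not decide (i) itself, nor the original problem on $\omega$.

Our second result concerns the logics. Completeness is formulated in \cite{LV} for arbitrary sets of premises, but the known proofs pass through finite frames and so only handle finite sets. For instance, the premises $p_n\to\Diamond p_{n+1}$ and $\neg(p_n\wedge p_m)$, $n\ne m$, entail $\neg p_0$ on every finite frame, although $\neg p_0$ is not derivable from them. Kremer \cite{Kr} proved strong completeness of $\mathrm{S4}$, in a countable language, for metric spaces without isolated points. We determine exactly how far it holds for $\omega^*$ and $\beta\omega$.

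\begin{thmB}[ZFC]
If the language has at most $\fc$ variables, then for all $\Gamma$ and $\varphi$
\[
\Gamma\vdash_{\mathrm{S4}}\varphi\iff\Gamma\models_{\omega^*}\varphi,
\qquad
\Gamma\vdash_{\mathrm{S4.1.2}}\varphi\iff\Gamma\models_{\beta\omega}\varphi .
\]
Both equivalences fail in a language with $\fc^+$ variables.
\end{thmB}

Section~2 collects the facts we need about almost disjoint families, scales and topological semantics. Section~3 contains the main construction, from which Theorem~A is deduced in Section~4. Theorem~B is proved in Section~5, which does not depend on Sections~3 and~4.

\section{Preliminaries}

\subsection*{Almost disjoint families}
We write $[\Omega]^\omega$ for the family of countably infinite subsets of $\Omega$. We write $X\subseteq^*Y$ if $X\setminus Y$ is finite, and say that $X$ \emph{hits} $Y$ if $X\cap Y$ is infinite. A family $\cA\subseteq[\Omega]^\omega$ is \emph{AD} if no member hits another, and \emph{MAD} if it is moreover infinite and maximal. The ideal generated by $\cA$ and the finite sets is $\cI(\cA)$. Subsets of $\Omega$ outside this ideal are \emph{$\cA$-positive}. A family $\cG\subseteq[\Omega]^\omega$ is \emph{dense open} if it is closed under infinite subsets and every infinite set has a subset in $\cG$.

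\begin{definition}
An AD family is \emph{completely separable} if every set which hits infinitely many of its members almost contains one of them.
\end{definition}

Thus $\cA$ is maximal and completely separable if and only if every $\cA$-positive set almost contains a member of $\cA$. Without maximality there is no existence problem.

\begin{theorem}[Simon \cite{Si}]\label{T:simon}
In ZFC there is an infinite completely separable AD family on $\omega$.
\end{theorem}

The next two lemmas are standard; the first goes back to Mathias \cite{Ma}. Given a function $h$, call a set \emph{$h$-wide} if it hits infinitely many fibers of $h$.

\begin{lemma}\label{L:happy}
Let $\cA$ be an AD family on a countable set and let $X_0\supseteq X_1\supseteq\cdots$ be $\cA$-positive. Then some $\cA$-positive $Y\subseteq X_0$ is almost contained in every $X_n$.
\end{lemma}
\begin{proof}
Suppose that all pseudointersections of the $X_n$ lie in $\cI(\cA)$. Given $a_0,\dots,a_{k-1}\in\cA$, the sets $X_n\setminus\bigcup_{i<k}a_i$ have an infinite pseudointersection, and it hits some new $a_k\in\cA$. So the $X_n$ have an infinite pseudointersection $y_k\subseteq a_k\cap X_k$. Then $\bigcup_ky_k$ is a pseudointersection which hits every $a_k$, a contradiction.
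\end{proof}

\begin{lemma}\label{L:wide}
Let $\cA$ be a completely separable AD family on a countable set $S$.
\begin{enumerate}
\item[(a)] A set which hits infinitely many members of $\cA$ almost contains $\fc$ of them.
\item[(b)] Suppose that $\cA$ is maximal and that $h\colon S\to\omega$ is constant or injective on each member of $\cA$. Then every $h$-wide set almost contains a member on which $h$ is injective.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $X$ hit distinct $a_k\in\cA$, $k<\omega$. Choose infinite sets $y_k\subseteq X\cap a_k\setminus\bigcup_{i<k}a_i$ with $a_k\setminus y_k$ infinite. For infinite $z\subseteq\omega$ the set $\bigcup_{k\in z}y_k$ almost contains some $b_z\in\cA$, and $b_z$ is none of the $a_k$. Hence $b_z\neq b_{z'}$ whenever $z\cap z'$ is finite.

(b) Let $X$ be $h$-wide. For each $n$ with $X\cap h^{-1}(n)$ infinite, choose $a_n\in\cA$ hitting this set, and an infinite $y_n\subseteq X\cap a_n$ with $a_n\setminus y_n$ infinite. Note that $a_n\subseteq h^{-1}(n)$. The set $\bigcup_ny_n$ almost contains some $a\in\cA$. If $h$ were constant on $a$, we would have $a\subseteq^*y_n$ for some $n$. Then $a=a_n$, which is impossible.
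\end{proof}

\subsection*{Hechler's conjecture}
We view $\kappa^*=\beta\kappa\setminus\kappa$ as the space of free ultrafilters on $\kappa$, with basic clopen sets $X^*=\{p:X\in p\}$. A subset of a space is a \emph{$\fc$-set} if it lies in the closure of each of $\fc$ pairwise disjoint open sets. Statement (i) of Theorem~A is equivalent to the following principle (see \cite{BS} and \cite[Question~21]{HvM}).
\begin{quote}
$\RPC$: for every MAD family $\cA$ on $\omega$ there is an AD family $\mathcal R$ such that every $\cA$-positive set almost contains a member of $\mathcal R$.
\end{quote}
The next proposition is essentially due to Balcar and Simon \cite[Theorem~4.19]{BS}. We prove the form that we use.

\begin{proposition}\label{P:omega}
Under $\RPC$, every dense open $\cG\subseteq[\omega]^\omega$ contains a completely separable MAD family.
\end{proposition}
\begin{proof}
One family \emph{refines} another if each of its members is almost contained in a member of the other. By \cite{BPS} there is a regular uncountable cardinal $\fh$ with two properties. Fewer than $\fh$ MAD families have a common MAD refinement, and there are MAD families $\cM_\alpha$, $\alpha<\fh$, such that every infinite set is positive for one of them.

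We choose MAD families $\cA_\alpha\subseteq\cG$, $\alpha<\fh$, each refining $\cM_\alpha$ and all the earlier $\cA_\beta$. At a successor step, take the family $\mathcal R$ which $\RPC$ gives for $\cA_\alpha$. Shrink its members so that they lie in $\cG$ and refine $\cA_\alpha$ and $\cM_{\alpha+1}$. Split each into two infinite halves, and let $\cA_{\alpha+1}$ include all the halves. For each $a\in\cA_\alpha$ \emph{mark} one $c_\alpha(a)\in\cA_{\alpha+1}$ with $c_\alpha(a)\subseteq^*a$. Of two matching halves at most one is marked. So every $\cA_\alpha$-positive set almost contains an unmarked member of $\cA_{\alpha+1}$.

Let $\cC_0=\emptyset$, take unions at limits, and put
\[
\cC_{\alpha+1}=\cC_\alpha\cup\{c_\alpha(a):a\in\cA_\alpha\text{ hits no member of }\cC_\alpha\}.
\]
Then $\cC=\bigcup_{\alpha<\fh}\cC_\alpha$ is an infinite AD subfamily of $\cG$. Suppose that $Y$ is $\cA_\alpha$-positive and hits no member of $\cC_\alpha$. Take an unmarked $a\in\cA_{\alpha+1}$ with $a\subseteq^*Y$. It hits no member of $\cC_{\alpha+1}$, so $Y$ almost contains $c_{\alpha+1}(a)\in\cC$. It therefore suffices to find such a $Y$, for some $\alpha$, inside each $\cC$-positive set $X$.

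If $X$ hits only finitely many members of $\cC$, remove them. The rest is positive for some $\cM_\alpha$, hence for $\cA_\alpha$. Otherwise let $\gamma<\fh$ be least such that $X$ hits infinitely many members of $\cC_\gamma$. If $\gamma=\alpha+1$, remove the finitely many members of $\cC_\alpha$ which $X$ hits. The rest hits infinitely many sets $c_\alpha(a)$, so it is $\cA_\alpha$-positive.

If $\gamma$ is a limit, then $\cf\gamma=\omega$ and $X$ hits only countably many members $c_0,c_1,\dots$ of $\cC_\gamma$. A member of $\cA_\gamma$ hits at most one $c_n$. Hence the sets $X\setminus\bigcup_{i<n}c_i$ are $\cA_\gamma$-positive, and Lemma~\ref{L:happy} gives $Y$.
\end{proof}

\subsection*{Towers}
Let $\pi\colon\Omega\to\omega$ have infinite range. A subset of $\Omega$ is \emph{thin} if it is infinite and $\pi$ is finite-to-one on it. A set has a thin subset exactly when its $\pi$-image is infinite.

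\begin{definition}
Let $e$ be an infinite family of uncountable sets, each contained in a fiber of $\pi$ and no two in the same fiber. A \emph{tower} for $e$ is a sequence $\langle Z_\xi:\xi<\lambda\rangle$ of subsets of $\bigcup e$ such that
\begin{enumerate}
\item[(T1)] $|Z_\xi\cap P|<|P|$ for all $\xi<\lambda$ and $P\in e$;
\item[(T2)] $\pi[Z_\eta\setminus Z_\xi]$ is finite whenever $\eta<\xi$;
\item[(T3)] every thin subset of $\bigcup e$ hits some $Z_\xi$.
\end{enumerate}
Its \emph{$\xi$-th layer} consists of the thin sets $y\subseteq^*Z_\xi$ which hit no $Z_\eta$ with $\eta<\xi$.
\end{definition}

Distinct layers are disjoint, and each layer is closed under infinite subsets and finite changes. If $y$ is thin and $\xi$ is least such that $y$ hits $Z_\xi$, then $y\cap Z_\xi$ lies in the $\xi$-th layer. A tower for $e$ restricts to a tower for every infinite subfamily of $e$.

We need one fact from Shelah's pcf theory \cite{CA}:
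\begin{quote}
Every countably infinite set $A$ of uncountable regular cardinals has an infinite subset $B$ such that $\prod B$ contains a sequence which is increasing and cofinal modulo finite sets.
\end{quote}
Indeed, let $\lambda$ be least such that the pcf ideal $J_{<\lambda^+}[A]$ contains an infinite set $B$. Then $J_{<\lambda}[A]$ contains only finite sets. Since $B\in J_{<\lambda^+}[A]\setminus J_{<\lambda}[A]$, the product $\prod B$ has true cofinality $\lambda$ modulo $J_{<\lambda}[A]$ (see \cite[\S4]{BM}).

\begin{lemma}\label{L:tower}
Every family $e$ as above has an infinite subfamily with a tower.
\end{lemma}
\begin{proof}
Write $P\in e$ as an increasing union of sets $P^i$, $i<\cf|P|$, of size less than $|P|$. Passing to an infinite subfamily, assume that $P\mapsto\cf|P|$ is either constant, or injective with uncountable values. We want functions $g_\xi\in\prod_{P\in e}\cf|P|$, non-decreasing in $\xi$ modulo finite sets, such that on no infinite subfamily does a single function eventually dominate all of them.

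If the cofinalities are constant and uncountable, use the constant functions. If they all equal $\omega$, identify $e$ with $\omega$ and use a $<^*$-increasing unbounded sequence of increasing functions; such a sequence is unbounded on every infinite set. If they are distinct, shrink $e$ and use the pcf fact. In each case the sets $Z_\xi=\bigcup_{P\in e}P^{g_\xi(P)}$ form a tower.
\end{proof}

\subsection*{Topological semantics}
A \emph{model} on a space assigns a subset to each variable and reads $\Box$ as interior and $\Diamond=\neg\Box\neg$ as closure. We write $\Gamma\models_X\varphi$ if every model on $X$ in which all of $\Gamma$ holds everywhere makes $\varphi$ hold everywhere. Derivations $\Gamma\vdash_L\varphi$ may apply necessitation to premises. The logic $\mathrm{S4.1.2}$ is $\mathrm{S4}$ with the axiom $\Box\Diamond\varphi\leftrightarrow\Diamond\Box\varphi$. Every space is sound for $\mathrm{S4}$, and $\beta\omega$ is sound for $\mathrm{S4.1.2}$ \cite{BH}.

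For either logic $L$, let $W$ be the set of maximal $L$-consistent sets of formulas. Put $x\le y$ if $\Box\varphi\in x$ implies $\varphi\in y$. This is a quasi-order, and $\Diamond\psi\in x$ if and only if $\psi\in y$ for some $y\geq x$ (see \cite{BRV}). Formulas $\Box\varphi$ persist upwards and formulas $\Diamond\psi$ persist downwards.

Every increasing sequence $\langle x_\beta:\beta<\alpha\rangle$ of limit length has a \emph{limit}, by which we mean an upper bound $x$ such that each formula $\Box\varphi\in x$ already belongs to some $x_\beta$. To get one, fix an ultrafilter on $\alpha$ containing the tails and let $x$ consist of the formulas which lie in almost all $x_\beta$. In particular, above each point there is a \emph{quasi-maximal} point $m$, that is, one for which $y\ge m$ implies $y\le m$.

\section{The MAD family construction}

Fix a map $\pi\colon\Omega\to\omega$ with infinite range. This section is devoted to the following theorem.

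\begin{theorem}\label{T:main}
Assume $\RPC$ and let $\cG\subseteq[\Omega]^\omega$ be dense open. There is an AD family $\cA\subseteq\cG$ of thin sets with the following property. If a countable $X\subseteq\Omega$ is not covered by finitely many members of $\cA$ and finitely many fibers of $\pi$, then $X$ almost contains a member of $\cA$.
\end{theorem}

We build a tree of height at most $\omega_1$. At each node $\Omega$ is divided into countably many cells. A MAD family on the set of cells selects infinitely many of them, and a tower then shrinks the selected cells to smaller cardinality. A single point can take part in only finitely many such shrinkings. This keeps the number of cells countable at limit stages, and it prevents a countable set from following a branch of length $\omega_1$. The use of the first $\omega$ jumps of a chain is borrowed from Balcar and Vojt\'a\v{s} \cite{BV}.

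\begin{proof}
By recursion on $\alpha<\omega_1$ we define the \emph{nodes} of length $\alpha$. Each node $t$ receives a countable partition $\cP_t$ of $\Omega$ into \emph{cells} and a MAD family $\cE_t$ on $\cP_t$. Some members of $\cE_t$ are declared \emph{branching}, and each of these receives a tower.

A sequence $t=\langle(e_\beta,\xi_\beta):\beta<\alpha\rangle$ is a node if, for all $\beta<\alpha$, the restriction $t\rest\beta$ is a node, $e_\beta\in\cE_{t\rest\beta}$ is branching, and $\xi_\beta$ is less than the length of its tower $\langle Z^\beta_\xi\rangle_\xi$. For such $t$ put $U_\beta=Z^\beta_{\xi_\beta}$. Let $\cO_t$ be the family of thin sets which, for every $\beta<\alpha$, lie in the $\xi_\beta$-th layer of the tower of $e_\beta$. This family is closed under infinite subsets and finite changes.

Two points lie in the same \emph{block} of $t$ if they have the same $\pi$-value and belong to the same sets $U_\beta$, $\beta<\alpha$. Each cell of $\cP_t$ will be contained in a block of $t$. Assuming this for shorter nodes, we have:

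\begin{claim}\label{C:finite}
Each point lies in $U_\beta$ for only finitely many $\beta<\alpha$. Hence $t$ has countably many blocks.
\end{claim}
\begin{proof}[Proof of Claim]
Let $B_\beta$ be the block of $t\rest\beta$ containing $x$. These sets decrease as $\beta$ grows. Suppose that $x\in U_\beta$, and let $P$ be the cell of $e_\beta$ containing $x$. No other cell of $e_\beta$ meets the fiber of $x$, so $B_{\beta+1}\subseteq U_\beta\cap P$. By (T1), $|B_{\beta+1}|<|P|\le|B_\beta|$. This can happen only finitely often.
\end{proof}

Next we define $q_t\colon\Omega\to\omega$. If $\alpha=\beta+1$ and $\cf\xi_\beta=\omega$, fix an increasing sequence $\langle\eta_k:k<\omega\rangle$ cofinal in $\xi_\beta$. Let $q_t(x)$ be the least $k$ with $x\in Z^\beta_{\eta_k}$, or $0$ if there is none. In all other cases let $q_t=0$.

To obtain $\cP_t$, split each block according to the values of $q_t$, and then split each countable piece into singletons. Thus $\cP_t$ is countably infinite, and each cell is a singleton or uncountable. We regard $\pi$ and $q_t$ also as functions on $\cP_t$.

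For infinite $D\subseteq\omega$, call a set \emph{$D$-small} if its preimage under the increasing enumeration of $D$ has asymptotic density zero. Consider the following conditions on an infinite $e\subseteq\cP_t$.
\begin{enumerate}
\item[(E1)] Each of $\pi$ and $q_t$ is constant or injective on $e$.
\item[(E2)] If $\alpha=\beta+1$, then $\pi[\bigcup e]$ is $\pi[\bigcup e_\beta]$-small.
\item[(E3)] If $\pi$ is injective on $e$, then one of the following holds.
\begin{itemize}
\item The cells in $e$ are uncountable and $e$ has a tower. Then $e$ is \emph{branching}.
\item The cells in $e$ are singletons, $\bigcup e\in\cG$, and either $\bigcup e\in\cO_t$ or no subset of $\bigcup e$ lies in $\cO_t$. Then $e$ is \emph{final}.
\end{itemize}
\end{enumerate}
These conditions pass to infinite subfamilies. By Lemma~\ref{L:tower}, they can be achieved by shrinking any infinite subset of $\cP_t$. So Proposition~\ref{P:omega} gives a completely separable MAD family $\cE_t$ on $\cP_t$ whose members all satisfy them. Fix a tower for each branching member. This completes the recursion. We put
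\[
\cA=\Bigl\{\textstyle\bigcup e:\ t\text{ is a node},\ e\in\cE_t\text{ is final, and }\bigcup e\in\cO_t\Bigr\}.
\]
Then $\cA\subseteq\cG$, and its members are thin.

\begin{claim}\label{C:separate}
Let $e\in\cE_t$ and $e'\in\cE_{t'}$, and suppose that some $y\in\cO_t\cap\cO_{t'}$ is contained in both $\bigcup e$ and $\bigcup e'$. Then either $(t,e)=(t',e')$, or $t'$ extends $t\cat(e,\xi)$ for some $\xi$, or $t$ extends $t'\cat(e',\xi)$ for some $\xi$. In particular $\cA$ is AD.
\end{claim}
\begin{proof}[Proof of Claim]
Two distinct members of one family $\cE_s$ share finitely many cells, and a thin set meets each cell in a finite set. So $y$ is almost contained in the union of at most one member of $\cE_s$. It also lies in at most one layer of any tower. By induction, $t$ and $t'$ therefore agree wherever both are defined, and the same observation applied to the shorter node gives the three alternatives. If $e$ and $e'$ are both final, only the first is possible.
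\end{proof}

Let $\cJ$ be the ideal generated by $\cA$ and the fibers of $\pi$. Suppose that $\pi$ is injective on $e\in\cE_t$. Say that $Y$ \emph{fills} $(t,e)$ if $Y\in\cO_t$, $Y\subseteq\bigcup e$, and $Y$ meets all but finitely many cells of $e$.

\begin{claim}\label{C:fill}
Let $Y$ fill $(t,e)$. If $e$ is final, then $Y$ almost contains a member of $\cA$. If $e$ is branching, then $Y\notin\cJ$.
\end{claim}
\begin{proof}[Proof of Claim]
If $e$ is final, then $\bigcup e$ differs from $Y$ by a finite set. So $\bigcup e\in\cO_t$, and hence $\bigcup e\in\cA$.

Let $e$ be branching and put $D=\pi[\bigcup e]$. Suppose that $a\in\cA$ hits $Y$, where $a=\bigcup e'$ comes from the node $t'$. By Claim~\ref{C:separate}, $t'$ extends a node $s=t\cat(e,\xi)$. Then $a\subseteq^*\bigcup e''$ for some $e''\in\cE_s$: take $e'$ if $t'=s$, and the next entry of $t'$ otherwise. By (E2), $\pi[a]$ is $D$-small. Thus $\pi[Y\cap J]$ is $D$-small for every $J\in\cJ$, whereas $\pi[Y]$ is cofinite in $D$.
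\end{proof}

Now let $X\notin\cJ$ be countable, and suppose towards a contradiction that $X$ almost contains no member of $\cA$. By Claim~\ref{C:fill},
\begin{equation}\label{eq:fill}
\text{if $Y\subseteq X$ fills $(t,e)$, then $e$ is branching and $Y\notin\cJ$.}
\end{equation}
Call a pair $(t,Y)$ \emph{good} if $Y\subseteq X$, $Y\notin\cJ$, and all thin subsets of $Y$ lie in $\cO_t$. The pair $(\emptyset,X)$ is good.

\begin{claim}\label{C:select}
If $(t,Y)$ is good, then there are a branching $e\in\cE_t$ and a set $Y'\subseteq Y\cap\bigcup e$ with $Y'\notin\cJ$.
\end{claim}
\begin{proof}[Proof of Claim]
Let $S\subseteq\cP_t$ be the set of cells which meet $Y$. Suppose first that $S$ almost contains some $e\in\cE_t$ on which $\pi$ is injective. Choose one point of $Y$ from each cell in $e\cap S$. The resulting set $Y'$ is thin, so it fills $(t,e)$, and \eqref{eq:fill} applies.

Suppose there is no such $e$. By Lemma~\ref{L:wide}(b), $S$ is not $\pi$-wide. After removing finitely many fibers from $Y$, we may assume that $\pi$ is finite-to-one on $S$. Then $S$ almost contains no member of $\cE_t$ at all, so $S\in\cI(\cE_t)$. Since each cell belongs to $\cJ$, there is $e\in\cE_t$ with $Y'=Y\cap\bigcup e\notin\cJ$. Clearly $\pi$ is not constant on $e$. If $e$ were final, then $Y'$ would be a thin subset of $Y$, hence a member of $\cO_t$. By (E3) we would get $\bigcup e\in\cA$, and so $Y'\in\cJ$. Hence $e$ is branching.
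\end{proof}

\begin{claim}\label{C:step}
If $(t,Y)$ is good, then there is a good pair $(t\cat(e,\xi),Y'')$ with $Y''\subseteq Y$.
\end{claim}
\begin{proof}[Proof of Claim]
Take $e$ and $Y'$ from Claim~\ref{C:select}, and let $\langle Z_\xi\rangle_\xi$ be the tower of $e$. Call $\zeta$ a \emph{jump} if some subset of $Y'$ lies in the $\zeta$-th layer.

\emph{Case 1: there are finitely many jumps $\zeta_1<\dots<\zeta_m$.} By (T3), the set $Y'\setminus\bigcup_iZ_{\zeta_i}$ has no thin subset, so it belongs to $\cJ$. Hence for some $i$
\[
Y''=Y'\cap Z_{\zeta_i}\setminus\bigcup_{l<i}Z_{\zeta_l}\notin\cJ .
\]
If $y\subseteq Y''$ is thin, then the least $\zeta$ such that $y$ hits $Z_\zeta$ is a jump, so it equals $\zeta_i$. Thus $y$ lies in the $\zeta_i$-th layer, and $(t\cat(e,\zeta_i),Y'')$ is good.

\emph{Case 2: there are infinitely many jumps.} Let $\zeta_0<\zeta_1<\cdots$ be the first $\omega$ of them, and let $\xi$ be their supremum. The length of a tower can be taken to be a regular uncountable cardinal, as it is in Lemma~\ref{L:tower}, and we assume that our towers were chosen in this way. So $s=t\cat(e,\xi)$ is a node. Let $\langle\eta_k\rangle_k$ be the sequence used to define $q_s$.

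Choose $y_j\subseteq Y'$ in the $\zeta_j$-th layer, and let $k_j$ be least with $\eta_{k_j}\ge\zeta_j$. By (T2), $y_j\subseteq^*Z_{\eta_{k_j}}\cap Z_\xi$, while $y_j$ hits no $Z_{\eta_k}$ with $k<k_j$. So $q_s$ takes the value $k_j$ on all but finitely many points of $y_j$. Also $k_j\to\infty$. Shrink the $y_j$ to infinite subsets so that $y_j\subseteq Z_\xi$, $q_s$ is constantly $k_j$ on $y_j$, and $\pi$ is injective on $V=\bigcup_jy_j$. The last can be arranged because the infinite sets $\pi[y_j]$ have pairwise disjoint infinite subsets.

Distinct points of $V$ lie in distinct cells of $\cP_s$, so the cells which meet $V$ form a $q_s$-wide set. By Lemma~\ref{L:wide}(b), this set almost contains some $e'\in\cE_s$ on which $q_s$ is injective. The map $\pi$ is not constant on $e'$, so it is injective there as well.

Put $Y''=V\cap\bigcup e'$. This is a thin subset of $Y\cap Z_\xi$ on which $q_s$ is injective. Since $q_s\le k$ on $Z_{\eta_k}$, the set $Y''$ hits no $Z_{\eta_k}$, and by (T2) it hits no $Z_\eta$ with $\eta<\xi$. Thus $Y''\in\cO_s$, and $Y''$ fills $(s,e')$. By \eqref{eq:fill}, $Y''\notin\cJ$, so $(s,Y'')$ is good.
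\end{proof}

We now construct good pairs $(t_\alpha,Y_\alpha)$ for all $\alpha<\omega_1$, where $t_\alpha$ has length $\alpha$, the nodes extend each other, and the sets are $\subseteq^*$-decreasing. Start with $(\emptyset,X)$ and use Claim~\ref{C:step} at successor steps.

At a limit $\alpha$ let $t_\alpha=\bigcup_{\beta<\alpha}t_\beta$. The infinite traces on $X$ of the members of $\cA$ and of the fibers of $\pi$ form an AD family. Together with the finite sets, it generates the restriction of $\cJ$ to $X$. So Lemma~\ref{L:happy} gives a set $Y_\alpha\subseteq X$ outside $\cJ$ with $Y_\alpha\subseteq^*Y_\beta$ for all $\beta<\alpha$. Its thin subsets lie in $\bigcap_{\beta<\alpha}\cO_{t_\beta}=\cO_{t_\alpha}$, so $(t_\alpha,Y_\alpha)$ is good.

Let $U_\beta$, $\beta<\omega_1$, be the sets attached to this branch. Each $Y_{\beta+1}$ has a thin subset, which is almost contained in $U_\beta$. So $X$ meets every $U_\beta$. As $X$ is countable, one of its points lies in infinitely many $U_\beta$. This is already witnessed by some $t_\alpha$, contradicting Claim~\ref{C:finite}.
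\end{proof}

\section{Transfer results}

\begin{proof}[Proof of Theorem A]
(i)$\Rightarrow$(ii). We have $\RPC$. By Proposition~\ref{P:omega} we may assume that $\Omega$ is an uncountable cardinal $\kappa$. Let $\cG\subseteq[\kappa]^\omega$ be dense open.

For each $\delta\le\kappa$ of cofinality $\omega$, fix an increasing cofinal sequence $\langle\delta_n:n<\omega\rangle$. Define $\pi_\delta\colon\delta\to\omega$ by $\pi_\delta(\gamma)=\min\{n:\gamma<\delta_n\}$. The sets which are thin for $\pi_\delta$ are the cofinal subsets of $\delta$ of order type $\omega$. Let $\cA_\delta\subseteq\cG$ be given by Theorem~\ref{T:main} for $\pi_\delta$, and let $\cJ_\delta$ be the ideal generated by $\cA_\delta$ and the fibers of $\pi_\delta$. Sets of order type $\omega$ with different suprema are almost disjoint, so $\cA=\bigcup_\delta\cA_\delta$ is AD.

Let $X\subseteq\kappa$ be $\cA$-positive. It suffices to find $\delta$ and a countable $X'\subseteq X\cap\delta$ outside $\cJ_\delta$.

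If $X$ has order type less than $\omega^2$, then it is the union of a finite set and finitely many sets of order type $\omega$. One of these, $X'$, is $\cA$-positive. Put $\delta=\sup X'$. Then $X'$ is thin for $\pi_\delta$, so $X'\notin\cJ_\delta$.

Otherwise let $X'$ consist of the first $\omega^2$ elements of $X$, and put $\delta=\sup X'$. Each of the consecutive $\omega$-blocks of $X'$ has a tail inside one fiber of $\pi_\delta$, and these fibers are unbounded in $\delta$. So $X'$ is $\pi_\delta$-wide, and again $X'\notin\cJ_\delta$.

Hence every $\cA$-positive set almost contains a member of $\cA$. So $\cA$ is maximal and completely separable, and it is infinite because $\kappa$ is uncountable.

(ii)$\Rightarrow$(iii). Let $N\subseteq\kappa^*$ be nowhere dense. The family $\{y\in[\kappa]^\omega:y^*\cap N=\emptyset\}$ is dense open, so it contains a completely separable MAD family $\cA$. Inside each $a\in\cA$ choose almost disjoint infinite sets $a_r$, $r<\fc$. The open sets $\bigcup_{a\in\cA}a_r^*$, $r<\fc$, are pairwise disjoint. If $X^*$ meets $N$, then $X$ is $\cA$-positive. So $X$ almost contains some $a\in\cA$, and $X^*$ meets each of these open sets.

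(iii)$\Rightarrow$(i) is trivial.
\end{proof}

\begin{corollary}
Assume $\fc<\aleph_\omega$, or $\mathfrak d\le\mathfrak a$, or $\mathfrak b=\mathfrak d$. Then every infinite set carries a completely separable MAD family of countable sets. In particular this follows from CH, from Martin's axiom, and from $\mathfrak a=\fc$.
\end{corollary}
\begin{proof}
If $\fc<\aleph_\omega$, then every dense subset of $[\omega]^\omega$ contains a completely separable MAD family \cite{Sh}, and this implies $\RPC$. For the other two assumptions, $\RPC$ is in \cite{Si}.
\end{proof}

\begin{remark}
In \cite{HJS} a positive set is required to contain a member, not just to almost contain one. This makes no difference. On $\omega$, use Lemma~\ref{L:wide}(a) to assign distinct members to the positive sets, and delete finitely many points from each. On an arbitrary set, replace every member $a$ of our family by a copy on $a$ of this stronger family. A set which is positive for the result has positive trace on some $a$: either it almost contains a member $a$, or it is almost covered by finitely many.
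\end{remark}

\section{Completeness results}

We now work in ZFC. Fix a language with at most $\fc$ variables, let $L$ be $\mathrm{S4}$ or $\mathrm{S4.1.2}$, and let $(W,\le)$ be as in Section~2. Call a map $f$ from a space to $W$ \emph{faithful} if for every point $p$:
\begin{enumerate}
\item[(a)] if $\Box\varphi\in f(p)$, then $\varphi\in f(p')$ for all $p'$ in some neighbourhood of $p$;
\item[(b)] if $\Diamond\psi\in f(p)$, then every neighbourhood of $p$ contains a point $p'$ with $\psi\in f(p')$.
\end{enumerate}
Given such a map, let a variable hold at $p$ when it belongs to $f(p)$. By induction on formulas, $f(p)$ is then exactly the set of formulas true at $p$.

The construction below iterates almost disjoint families as in \cite{LV}, and labels the limits of branches in the spirit of \cite{Kr}. In $\omega^*$ a countable branch has non-empty interior, so the tree has to be continued up to height $\omega_1$.

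\begin{theorem}\label{T:faithful}
For every $x\in W$ there is a faithful map $f\colon\omega^*\to W$ which takes the value $x$ and whose values are all $\geq x$.
\end{theorem}

\begin{proof}
We build a new tree. Its nodes are $\subseteq^*$-decreasing sequences $s=\langle a_\beta:\beta<\alpha\rangle$ of infinite subsets of $\omega$, where $\alpha\le\omega_1$. Each node receives an AD family $\cC_s$, and a sequence $s$ is a node if $a_\beta\in\cC_{s\rest\beta}$ for all $\beta<\alpha$. Put $K_s=\bigcap_{\beta<\alpha}a_\beta^*$, with $K_\emptyset=\omega^*$. There are three cases.
\begin{itemize}
\item If $\alpha$ is not a limit, let $\cC_s=\cS_s$ be a copy of the family from Theorem~\ref{T:simon} on the last term of $s$, or on $\omega$ if $s=\emptyset$. In particular $a_\beta\setminus a_{\beta+1}$ is always infinite.
\item If $\alpha<\omega_1$ is a limit, fix an increasing sequence $\langle\alpha_n\rangle_n$ cofinal in $\alpha$. Partition $a_{\alpha_0}$ into infinite sets $R_n$ such that $\bigcup_{k\ge n}R_k$ and $a_{\alpha_n}$ differ by a finite set for each $n$. Countably many members of the family from Theorem~\ref{T:simon} can be turned into a partition of $\omega$ by finite changes. So there is a completely separable AD family $\cS_s$ on $a_{\alpha_0}$ which contains every $R_n$. Let $\cC_s=\cS_s\setminus\{R_n:n<\omega\}$.
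\item If $\alpha=\omega_1$, let $\cC_s=\emptyset$.
\end{itemize}
In all cases $a^*\subseteq K_s$ for $a\in\cC_s$. For $\alpha<\omega_1$, call $X\subseteq\omega$ \emph{$s$-large} if it hits infinitely many members of $\cS_s$. By Lemma~\ref{L:wide}(a), such a set almost contains $\fc$ members of $\cC_s$.

Next we attach labels $x_s\in W$, increasing along branches. Let $x_\emptyset=x$, and at a limit node take a limit of the earlier labels. Given $x_s$ with $s$ of countable length, there are at most $\fc$ pairs $(X,\psi)$ with $X$ $s$-large and $\Diamond\psi\in x_s$. Assign to these pairs distinct sets $a\in\cC_s$ with $a\subseteq^*X$, and choose $x_{s\cat a}\ge x_s$ containing $\psi$. Label the remaining successors of $s$ by $x_s$.

The nodes $s$ with $p\in K_s$ form a chain, which has a last element. Hence the sets
\[
F_s=K_s\setminus\bigcup_{a\in\cC_s}a^*
\]
partition $\omega^*$. Let $G_s$ be the interior of $F_s$ in $\omega^*$. If the length of $s$ is not a limit, then $F_s\setminus G_s\ne\emptyset$. Indeed, $\cC_s$ is infinite, so by compactness the open set $\bigcup_{a\in\cC_s}a^*$ has a boundary point, and this point lies in $F_s\setminus G_s$.

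The space $\omega^*$ has weight $\fc$, and its non-empty open sets have at least $\fc$ points. A recursion of length $\fc$ therefore gives pairwise disjoint dense sets $D_\psi$, one for each formula $\psi$. For each node $s$ choose a quasi-maximal $m_s\ge x_s$. Whenever $\Diamond\psi\in m_s$, choose $m_{s,\psi}\ge m_s$ containing $\psi$. Define
\[
f(p)=\begin{cases}
x_s&\text{if }p\in F_s\setminus G_s,\\
m_{s,\psi}&\text{if }p\in G_s\cap D_\psi\text{ and }\Diamond\psi\in m_s,\\
m_s&\text{for all other }p\in G_s.
\end{cases}
\]
Then $f\ge x_s$ on $K_s$. In particular $f\geq x$ everywhere, and $f=x$ on the non-empty set $F_\emptyset\setminus G_\emptyset$. On the open set $G_s$ all values are both $\le m_s$ and $\ge m_s$, so (a) and (b) hold there. It remains to consider $p\in F_s\setminus G_s$, where $s=\langle a_\beta:\beta<\alpha\rangle$.

For (a), let $\Box\varphi\in x_s$. By the choice of limit labels, $\Box\varphi\in x_t$ for some initial segment $t$ of $s$ whose length is not a limit. The clopen set $K_t$ is the required neighbourhood.

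For (b), let $\Diamond\psi\in x_s$ and $X\in p$. We claim that $X$ is $t$-large for some initial segment $t$ of $s$ of countable length, possibly $s$ itself. This is clear if $X$ hits infinitely many members of $\cC_s$. Otherwise, since no member of $\cC_s$ belongs to $p$, we may shrink $X$ so that it hits none. As $p\notin G_s$, no neighbourhood of $p$ inside $X^*$ is then contained in $K_s$. So $\alpha$ is a limit, and for each $\beta<\alpha$ there is $\gamma(\beta)<\alpha$ with $X\cap a_\beta\not\subseteq^*a_{\gamma(\beta)}$. Take a countable limit ordinal $\delta\le\alpha$ closed under $\gamma$, and put $t=s\rest\delta$. Then $X$ hits infinitely many of the sets $R_n$ chosen at $t$, which proves the claim.

Since $x_t\le x_s$, we have $\Diamond\psi\in x_t$. So there is $a\in\cC_t$ with $a\subseteq^*X$ and $\psi\in x_{t\cat a}$. Any $p'\in F_{t\cat a}\setminus G_{t\cat a}$ lies in $X^*$ and satisfies $\psi\in f(p')$.
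\end{proof}

\begin{corollary}\label{C:beta}
If $L=\mathrm{S4.1.2}$, then the map $f$ of Theorem~\ref{T:faithful} extends to a faithful map on $\beta\omega$ whose values are all $\ge x$.
\end{corollary}
\begin{proof}
Let $m\ge x$ be quasi-maximal and let $\varphi\in m$. Every $y\ge m$ satisfies $y\le m$, so $\Box\Diamond\varphi\in m$. By the extra axiom $\Diamond\Box\varphi\in m$, and quasi-maximality gives $\Box\varphi\in m$. Consequently $\Diamond\Box\varphi\in x$, and so $\Box\Diamond\varphi\in x$.

We have shown two things. First, $\varphi\in m$ implies $\Box\varphi\in m$; equivalently, $\Diamond\psi\in m$ implies $\psi\in m$. Second, every $y\ge x$ contains $\Diamond\varphi$ for all $\varphi\in m$, which means that $y\le m$. Put $f(n)=m$ for $n\in\omega$. The first fact gives (b) at the isolated points, where (a) is trivial. The second shows that (a) remains true at the points of $\omega^*$, and (b) clearly does.
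\end{proof}

\begin{proof}[Proof of Theorem B]
Soundness was recalled in Section~2. Suppose that $\Gamma\not\vdash_L\varphi$. Then $\{\Box\gamma:\gamma\in\Gamma\}\cup\{\neg\varphi\}$ is $L$-consistent, so it is contained in some $x\in W$. Apply Theorem~\ref{T:faithful} if $L=\mathrm{S4}$, and Corollary~\ref{C:beta} if $L=\mathrm{S4.1.2}$. In the resulting model $\Gamma$ holds everywhere and $\varphi$ fails somewhere.

For sharpness, take variables $u$, $v$ and $p_\alpha$, $\alpha<\fc^+$. Let $\Gamma$ consist of the formulas
\[
u\to\Diamond p_\alpha,\qquad p_\alpha\to\Box(p_\alpha\vee v),\qquad \neg(p_\alpha\wedge v),\qquad\neg(p_\alpha\wedge p_\beta)\quad(\alpha\ne\beta).
\]
Consider the partial order with a least point, a greatest point, and $\fc^+$ incomparable points between them. With the upset topology it validates $\mathrm{S4.1.2}$. Let $u$ hold only at the least point, $v$ only at the greatest, and $p_\alpha$ only at the $\alpha$-th middle point. This model shows that $\neg u$ is not derivable from $\Gamma$ in either logic.

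Now suppose that $\Gamma$ holds everywhere, and $u$ somewhere, in a model on a space with a base of size $\fc$. For each $\alpha$ there is a basic open set $B_\alpha$ which contains a point satisfying $p_\alpha$ and on which $p_\alpha\vee v$ holds. These $\fc^+$ sets are pairwise distinct, which is impossible. Hence $\Gamma\models_{\omega^*}\neg u$ and $\Gamma\models_{\beta\omega}\neg u$.
\end{proof}

\section{Conclusion}

The proof of Theorem~B also gives the local form of strong completeness. In a language with at most $\fc$ variables, every $\mathrm{S4}$-consistent set of formulas is true at some point of a model on $\omega^*$, and likewise for $\mathrm{S4.1.2}$ and $\beta\omega$.

By Theorem~A, a set of any size without a completely separable MAD family would yield a counterexample to Hechler's conjecture on $\omega^*$. Whether ZFC proves that conjecture, or just the existence of one such family on $\omega$, remains open. It is also unknown whether these two statements are equivalent \cite[Question~22]{HvM}. Our construction uses the former, because the families $\cE_t$ have to be found inside prescribed dense open sets. We do not know whether a single completely separable MAD family on $\omega$ already gives one on every infinite set.

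\begin{thebibliography}{99}

\bibitem{BPS} B.~Balcar, J.~Pelant and P.~Simon, \emph{The space of ultrafilters on $N$ covered by nowhere dense sets}, Fund. Math. 110 (1980), 11--24.

\bibitem{BS} B.~Balcar and P.~Simon, \emph{Disjoint refinement}, Handbook of Boolean Algebras, vol.~2, North-Holland, 1989, 333--388.

\bibitem{BV} B.~Balcar and P.~Vojt\'a\v{s}, \emph{Almost disjoint refinement of families of subsets of $N$}, Proc. Amer. Math. Soc. 79 (1980), 465--470.

\bibitem{BH} G.~Bezhanishvili and J.~Harding, \emph{The modal logic of $\beta(\mathbb N)$}, Arch. Math. Logic 48 (2009), 231--242.

\bibitem{BRV} P.~Blackburn, M.~de Rijke and Y.~Venema, \emph{Modal Logic}, Cambridge University Press, 2001.

\bibitem{BM} M.~R. Burke and M.~Magidor, \emph{Shelah's pcf theory and its applications}, Ann. Pure Appl. Logic 50 (1990), 207--254.

\bibitem{Dow} A.~Dow, \emph{Some special regular open subsets of $\omega^*$}, manuscript, 2019.

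\bibitem{ES} P.~Erd\H{o}s and S.~Shelah, \emph{Separability properties of almost-disjoint families of sets}, Israel J. Math. 12 (1972), 207--214.

\bibitem{GJS} M.~Goldstern, H.~Judah and S.~Shelah, \emph{Saturated families}, Proc. Amer. Math. Soc. 111 (1991), 1095--1104.

\bibitem{HJS} A.~Hajnal, I.~Juh\'asz and L.~Soukup, \emph{On saturated almost disjoint families}, Comment. Math. Univ. Carolin. 28 (1987), 629--633.

\bibitem{HvM} K.~P. Hart and J.~van Mill, \emph{Problems on $\beta\mathbb N$}, Topology Appl. 364 (2025), 109092.

\bibitem{He} S.~H. Hechler, \emph{Generalizations of almost disjointness, $c$-sets, and the Baire number of $\beta N-N$}, General Topology Appl. 8 (1978), 93--110.

\bibitem{Kr} P.~Kremer, \emph{Strong completeness of S4 for any dense-in-itself metric space}, Rev. Symb. Log. 6 (2013), 545--570.

\bibitem{LV} T.~L\'avi\v{c}ka and J.~L. Verner, \emph{Completely separably MAD families and the modal logic of $\beta\omega$}, arXiv:1709.06862.

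\bibitem{Ma} A.~R.~D. Mathias, \emph{Happy families}, Ann. Math. Logic 12 (1977), 59--111.

\bibitem{CA} S.~Shelah, \emph{Cardinal Arithmetic}, Oxford University Press, 1994.

\bibitem{Sh} S.~Shelah, \emph{MAD saturated families and SANE player}, Canad. J. Math. 63 (2011), 1416--1435.

\bibitem{Si} P.~Simon, \emph{A note on almost disjoint refinement}, Acta Univ. Carolin. Math. Phys. 37 (1996), no.~2, 89--99.

\bibitem{SS} D.~T. Soukup and L.~Soukup, \emph{Infinite combinatorics plain and simple}, J. Symb. Log. 83 (2018), 1247--1281.

\end{thebibliography}
\end{document}
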